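\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\oa}{{\bar{0}}}
\newcommand{\ob}{{\bar{1}}}
\newcommand{\U}{{\rm U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
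\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[BBW theory for generic weights]{Bott-Borel-Weil theory for generic weights without twisting functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a basic classical Lie superalgebra and a generic weight, the cohomology of Bott-Borel-Weil (BBW) theory lives in one degree, where it has the character of a generalised Kac module. Coulembier proved that it has a simple quotient prescribed by the star action of the Weyl group. We give a short proof of this theorem, for every Borel subalgebra and under the same hypotheses, based on the classical theorem of Bott, the PBW theorem and Frobenius reciprocity. The cohomology group turns out to be generated by a simple module for the even subalgebra which occurs in it only once. This also shows that the simple quotient is the entire top. We conclude with a closed formula for its highest weight.
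\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 17B10, 17B55, 14M30\\
\textbf{Keywords:} Bott-Borel-Weil theory, Lie superalgebra, generic weight, star action, odd reflection

\section{Introduction}

Bott's theorem \cite{Bott} computes the cohomology of every line bundle on the flag manifold of a reductive group. The same problem for a basic classical Lie superalgebra $\fg$ was taken up by Penkov in \cite{Pe1}, who solved it for typical weights. For atypical weights the cohomology groups need not be simple, and they depend on the Borel subalgebra. If the weight is generic, only one group survives and its character is known, by work of Penkov and Serganova \cite{Pe2, PS}. Galban and Nakano \cite{GaN} obtained similar statements for a family of parabolic subgroups, see also the survey \cite{GrN}.

Vanishing and character only involve the even subalgebra $\fg_\oa$. The action of $\fg$ itself is the subject of Coulembier's main theorem, Theorem 7.1 in \cite{Co}. For a generic dominant weight $\Lambda$ and an element $w$ of the Weyl group, it states that the surviving group for the weight $w\cdot\Lambda$ maps onto the simple module with highest weight $w^{-1}\ast(w\cdot\Lambda)$. Here $\ast$ is the star action of Coulembier and Mazorchuk \cite{CM}. The proof in \cite{Co}, which is the only one we know of, first identifies the cohomology with extension groups in category $\cO$. It then applies derived twisting functors and their adjoints, results of \cite{CM} on the effect of these functors on simple modules, and Penkov's theorem in \cite{Pe2} on the structure of generic simple highest weight modules.

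The proof given here needs none of these tools, and it contains no long exact sequence or spectral sequence. Over $\fg_\oa$, a generic Verma module is a direct sum of Verma modules from one Weyl chamber. Surjections between such sums split, so every additive functor preserves them. From this we deduce that the cohomology group is {\em generated} by one simple $\fg_\oa$-module, which has multiplicity one. Its top is therefore simple, and can be recognised among the composition factors by this $\fg_\oa$-module. With that criterion one checks directly that the top does not change under any of the reflections from which the star action is built. These reflections lead to the dominant chamber, where the top is that of a highest weight module.

Several ingredients have earlier sources. Moving between line bundles one simple reflection at a time is the method of Demazure \cite{De}, adapted to superalgebras in \cite{Pe1}, although we do not need the isomorphisms of cohomology groups proved there. Singling out a composition factor by a constituent of multiplicity one is modelled on Vogan's lowest $K$-types \cite{Vo}. The decomposition of generic Verma modules over $\fg_\oa$ also appears in the appendix of \cite{Co}. Our Proposition \ref{propF} is a sheaf version of the compatibility of Zuckerman functors with restriction and induction, see Section 4.2 in \cite{Co} and also \cite{Sa}. We prove both of these facts directly.

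Section \ref{secprel} fixes notation and recalls the star action. In Section \ref{secF} we extend the cohomology groups to functors on all $\fg$-modules. Section \ref{secres} contains the criterion for the top, and Section \ref{secrefl} its invariance under reflections. The main result, Theorem \ref{main}, is stated and proved in Section \ref{secgen}, followed by the closed formula. Appendix \ref{app} reduces $\mathfrak{psl}(n|n)$ to $\mathfrak{gl}(n|n)$.

\section{Preliminaries}
\label{secprel}

\subsection{Basic classical Lie superalgebras}
In the proofs $\fg$ is one of $\mathfrak{sl}(m|n)$ with $m\not=n$, $\mathfrak{gl}(n|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. The remaining case $\mathfrak{psl}(n|n)$ is left to the appendix. We refer to \cite{Mu} for the structure theory. Simple modules are considered up to parity shift.

Fix a Borel subalgebra $\fb_\oa=\fh\oplus\fn_\oa$ of $\fg_\oa$. All Borel subalgebras $\fb$ of $\fg$ are taken to have even part $\fb_\oa$, which can be arranged by conjugation. The positive roots of $\fb$ form the subset $\Delta^+=\Delta^+_\oa\cup\Delta_\ob^+$ of the set of roots $\Delta=\Delta_\oa\cup\Delta_\ob$. Their half sums are $\rho_\oa$ and $\rho_\ob$, and $\rho=\rho_\oa-\rho_\ob$. Primes refer to a second Borel subalgebra $\fb'$. Root spaces have dimension one, and $[\fg_\beta,\fg_{-\beta}]=\C h_\beta$, where $\lambda(h_\beta)=\langle\lambda,\beta\rangle$ for $\lambda\in\fh^\ast$. The simple roots of $\fb$ are linearly independent. Hence a non-empty sum of positive roots is never zero, and the character of a finite dimensional module determines its composition factors.

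Let $L_\mu(\fb)$ be the one dimensional $\fb$-module of weight $\mu$. The Verma module $M^{(\fb)}_\mu=\U(\fg)\otimes_{\U(\fb)}L_\mu(\fb)$ has simple quotient $L^{(\fb)}_\mu$. Its maximal finite dimensional quotient is the generalised Kac module $K^{(\fb)}_\mu$. The Verma modules and simple highest weight modules of $\fg_\oa$ are $M^\oa_\mu$ and $L^\oa_\mu$. We write $\cP$ for the set of $\fg_\oa$-integral weights and $\cP_\oa^+$ for the $\fg_\oa$-dominant ones among them. The latter set contains the set $\cP^+$ of all $\mu$ with $\dim L_\mu^{(\fb)}<\infty$.

Restriction, induction and coinduction between $\fg_\oa$ and $\fg$ are denoted by $\Res$, $\Ind$ and $\Coind$. For a finite dimensional $\fg$-module $V$, the top $\Top V$ is its maximal semisimple quotient. We call $\nu\in\cP_\oa^+$ a {\em $\fg_\oa$-type} of $V$ if $L^\oa_\nu$ is a constituent of $\Res V$.

\subsection{Generic weights}
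The Weyl group $W$ of $\fg_\oa$, with length function $l$, has the two shifted actions
\[w\cdot\lambda=w(\lambda+\rho)-\rho\qquad\mbox{and}\qquad w\circ\lambda=w(\lambda+\rho_\oa)-\rho_\oa.\]
The integral weights inside the Weyl chambers of the second action form the disjoint sets $\cC_w=w\circ\cP^+_\oa$, which we simply call chambers. For $\lambda\in\cC_w$ we put $\lambda^+=w^{-1}\circ\lambda\in\cP_\oa^+$.

Let $\Gamma^+$ be the multiset of sums of subsets of $\Delta^+_\ob$, and $\tG$ the multiset of sums of subsets of $\Delta_\ob$. The following notions are those of \cite{Co}.

\begin{definition}
A weight $\lambda\in\cP$ is {\em $\Gamma^+$-generic} if $\lambda-\Gamma^+$ lies in one chamber, and {\em $\tG$-generic} if $\lambda-\tG$ lies in one chamber. It is {\em generic} if $\lambda-\Gamma^+$ consists of $\tG$-generic weights.
\end{definition}

The multiset $\tG$ is stable under $W$ and under $-1$, and it contains $\Gamma^+$ for every $\fb$. So $\tG$-genericness is preserved by the action $\circ$, does not depend on $\fb$, and implies $\Gamma^+$-genericness for every $\fb$. Furthermore,
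\begin{equation}\label{cube}
\lambda+\rho_\oa-\Gamma^+=\lambda+\rho+\Big\{\tfrac12\sum_{\gamma\in\Delta^+_\ob}\pm\gamma\Big\},
\end{equation}
where all choices of signs occur. The multiset in braces is $W$-invariant and independent of $\fb$. Therefore
\begin{equation}\label{conj}
\lambda'+\rho'=w(\lambda+\rho)\quad\Longrightarrow\quad\lambda'-(\Gamma^+)'=w\circ(\lambda-\Gamma^+).
\end{equation}

\subsection{The star action}
\label{secstar}
Let $\beta$ be a simple root of $\fb$. If $\beta$ is non-isotropic, the reflection $s_\beta\in W$ permutes the positive roots which are not multiples of $\beta$, and we set $\fb'=\fb$. In this case $s_\beta\rho=\rho-\beta$, while $s_\beta\rho_\ob$ equals $\rho_\ob$ for even $\beta$ and $\rho_\ob-\beta$ for odd $\beta$. If $\beta$ is isotropic, then $\langle\rho,\beta\rangle=0$, and we let $\fb'$ be the Borel subalgebra with positive roots $(\Delta^+\setminus\{\beta\})\cup\{-\beta\}$. In this case $\rho'=\rho+\beta$.

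The {\em reflection of the pair $(\fb,\mu)$ along $\beta$} is the pair $(\fb',\mu')$, where
\begin{itemize}
\item[(R1)] $\mu'=s_\beta\cdot\mu=s_\beta\circ\mu$, if $\beta$ is even;
\item[(R2)] $\mu'=s_\beta\cdot\mu=s_\beta\circ(\mu-\beta)$, if $\beta$ is odd and non-isotropic;
\item[(R3)] $\mu'=\mu-\beta$, if $\beta$ is isotropic and $\langle\mu,\beta\rangle\not=0$;
\item[(R4)] $\mu'=\mu$, if $\beta$ is isotropic and $\langle\mu,\beta\rangle=0$.
\end{itemize}
The last two are the usual odd reflections. They satisfy $L^{(\fb)}_\mu\cong L^{(\fb')}_{\mu'}$ and connect any two Borel subalgebras, see Chapter 3 in \cite{Mu}.

For $\alpha$ simple in $\Delta_\oa^+$, the weight $s_\alpha\ast\mu$ of Section 8.1 in \cite{CM} is obtained from $(\fb,\mu)$ in three steps. One passes by odd reflections to a Borel subalgebra for which $\alpha$ or $\alpha/2$ is simple, reflects along that root, and returns to $\fb$ by odd reflections. For $x=s_{\alpha_1}\cdots s_{\alpha_p}$ one sets $x\ast\mu=s_{\alpha_1}\ast(\cdots(s_{\alpha_p}\ast\mu))$. It is shown in \cite{CM} that for $\tG$-generic $\mu$ the outcome does not depend on the choices involved. We do not use this, as our arguments apply to any choices.

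\section{A reformulation of Bott-Borel-Weil theory}
\label{secF}

Let $G$ be a connected complex Lie supergroup with Lie superalgebra $\fg$, and $B$ the connected subsupergroup corresponding to $\fb$. The cohomology groups of BBW theory are the $\fg$-modules
\[\Gamma_k(G/B,L_\mu(\fb))=H^k(G/B,G\times_BL_\mu(\fb)^\ast)^\ast.\]
Passing to a covering group does not change them, so we take $G_\oa$ simply connected. For a finite dimensional $\fg$-module $V$, Frobenius reciprocity gives $\Hom_\fg(\Gamma_0(G/B,L_\mu(\fb)),V)\cong\Hom_\fb(L_\mu(\fb),V)$, naturally in $V$. This means that
\begin{equation}\label{zero}
\Gamma_0(G/B,L_\mu(\fb))\cong K_\mu^{(\fb)},
\end{equation}
see also Lemma 2 in \cite{GS}.

All the supermanifolds $G/B$ have the same underlying space $X=G_\oa/B_\oa$. Let $\cA$ and $\cA_\oa$ be the direct images on $X$ of the structure sheaves of $G$ and $G_\oa$. Left and right translations give two supercommuting actions of $\fg$ on $\cA$, which we call the left and the right action, and similarly for $\fg_\oa$ and $\cA_\oa$. Restriction of functions $\cA\to\cA_\oa$ intertwines both actions of $\fg_\oa$. We use Koszul's description of the functions on a Lie supergroup, see \cite{Ko}, or \cite{Vi} for the complex case. It says that, for either action, the morphism adjoint to restriction is an isomorphism
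\begin{equation}\label{Koszul}
\cA\;\stackrel{\sim}{\longrightarrow}\;\Hom_{\U(\fg_\oa)}(\U(\fg),\cA_\oa)=\Coind\cA_\oa.
\end{equation}
The two versions of this statement are exchanged by the inversion of $G$.

For a $\fg$-module $M$, let $\cS(M)$ be the sheaf $\Omega\mapsto\Hom_\fg(M,\cA(\Omega))$ on $X$. Here we take morphisms of both parities, with respect to the right action. The left action makes $\cS(M)$ a sheaf of $\fg$-modules, so
\[F_k(M)=H^k(X,\cS(M))^\ast\]
defines an additive covariant endofunctor of the category of $\fg$-modules. It does not depend on $\fb$. The same construction for $G_\oa$ yields $\cS^\oa$ and $F_k^\oa$.

\begin{proposition}\label{propF}
For every $k$, there are isomorphisms
\begin{itemize}
\item[(i)] $F_k(M_\mu^{(\fb)})\cong\Gamma_k(G/B,L_\mu(\fb))$, for all $\fb$ and all $\mu\in\cP$;
\item[(ii)] $\Res\circ F_k\cong F_k^\oa\circ\Res$;
\item[(iii)] $F_k\circ\Ind\cong\Ind\circ F_k^\oa$.
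\end{itemize}
\end{proposition}
\begin{proof}
The sections of $G\times_BL_\mu(\fb)^\ast$ over $\Omega$ are the $B$-invariants in $\cA(\Omega)\otimes L_\mu(\fb)^\ast$. As $B$ is connected, they form the space $\Hom_\fb(L_\mu(\fb),\cA(\Omega))=\Hom_\fg(M^{(\fb)}_\mu,\cA(\Omega))$. This is (i).

By \eqref{Koszul} for the right action and Frobenius reciprocity, composition with $\cA\to\cA_\oa$ is an isomorphism $\cS(M)\to\cS^\oa(\Res M)$. It is natural in $M$ and commutes with the left action of $\fg_\oa$, which gives (ii).

For a $\fg_\oa$-module $Z$, Frobenius reciprocity and \eqref{Koszul} for the left action give
\[\cS(\Ind Z)\cong\Hom_{\fg_\oa}(Z,\cA)\cong\Coind\cS^\oa(Z).\]
Since $\U(\fg)$ is free of finite rank over $\U(\fg_\oa)$, coinduction commutes with cohomology, and taking duals turns it into induction. This proves (iii).
\end{proof}

As in part (i), the functors $F_k^\oa$ compute the cohomology of line bundles on $X$. The theorem of Bott \cite{Bott} thus reads
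\begin{equation}\label{Bott}
F_k^\oa(M_\lambda^\oa)\cong\delta_{k,l(w)}\,L^\oa_{\lambda^+}\qquad\mbox{for }\lambda\in\cC_w.
\end{equation}

\section{The $\fg_\oa$-module structure and the top}
\label{secres}

This section proves two propositions. The first is known from \cite{Pe2, PS}. The second is the criterion on which the rest of the paper depends.

\begin{proposition}\label{propres}
Let $\mu\in\cC_w$ be $\Gamma^+$-generic. Then $\Gamma_k(G/B,L_\mu(\fb))=0$ for $k\not=l(w)$, and the module $H_\mu^{(\fb)}:=\Gamma_{l(w)}(G/B,L_\mu(\fb))$ satisfies
\[\Res H^{(\fb)}_\mu\cong\bigoplus_{\lambda\in\mu-\Gamma^+}L^\oa_{\lambda^+}.\]
\end{proposition}

\begin{proposition}\label{proptop}
Let $\mu$ be $\tG$-generic and put $T_\mu^{(\fb)}=\Top H_\mu^{(\fb)}$.
\begin{itemize}
\item[(i)] The module $T^{(\fb)}_\mu$ is simple. It is the only composition factor of $H_\mu^{(\fb)}$ which has $\mu^+$ as a $\fg_\oa$-type.
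\item[(ii)] If $\beta$ is an odd simple root of $\fb$ with $\langle\mu,\beta\rangle\not=0$, then $(\mu-\beta)^+$ is also a $\fg_\oa$-type of $T^{(\fb)}_\mu$.
\end{itemize}
\end{proposition}

We say that a weight module for $\fg_\oa$ or $\fg$ has a {\em flag with weights $S$} if it has a finite filtration by $\fg_\oa$-submodules with quotients $M^\oa_\lambda$, where $\lambda$ runs through the multiset $S$.

Consider a subalgebra $\fq\subset\fg$ with even part $\fb_\oa$, and a one dimensional $\fq$-module $\C_\kappa$ of weight $\kappa$. Filter $\U(\fg)\otimes_{\U(\fq)}\C_\kappa$ by the number of odd factors in $\U(\fg)$. By the PBW theorem, the quotients are the $\fg_\oa$-modules induced from the $\fb_\oa$-modules $\bigwedge^j(\fg_\ob/\fq_\ob)\otimes\C_\kappa$. So this module has a flag whose weights are those of $\bigwedge(\fg_\ob/\fq_\ob)\otimes\C_\kappa$. For $\fq=\fb$ and $\fq=\fb_\oa$ we find that
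\begin{equation}\label{flags}
\begin{array}{l}
M^{(\fb)}_\kappa\mbox{ has a flag with weights }\kappa-\Gamma^+,\\[1mm]
\Ind M^\oa_\kappa\mbox{ has a flag with weights }\kappa-\tG.
\end{array}
\end{equation}

If $Z$ has a flag, let $Z^\lambda$ be the $\fg_\oa$-summand on which the centre of $\U(\fg_\oa)$ acts with the generalised central character of $M^\oa_\lambda$.

\begin{lemma}\label{split}
Suppose that $Z$ has a flag with weights $S$, and that $S$ contains no element of $W\circ\lambda$ different from $\lambda$. Then $Z^\lambda$ is a finite direct sum of copies of $M^\oa_\lambda$. Every surjection between two such sums splits.
\end{lemma}
\begin{proof}
Central characters separate the orbits of the action $\circ$, so $Z^\lambda$ is filtered by copies of $M^\oa_\lambda$. Its weight space $V$ of weight $\lambda$ is therefore annihilated by $\fn_\oa$ and generates it. The resulting surjection $M^\oa_\lambda\otimes V\to Z^\lambda$ is bijective, because the characters agree. The last claim holds since $\End_{\fg_\oa}(M^\oa_\lambda)=\C$.
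\end{proof}

We call a $\fg$-module {\em $w$-pure} if it has a flag with weights in $\cC_w$.

\begin{corollary}\label{pure}
If $M$ is $w$-pure, with flag weights $S$, then
\[\Res F_k(M)\cong\delta_{k,l(w)}\bigoplus_{\lambda\in S}L^\oa_{\lambda^+}.\]
Moreover, $F_{l(w)}$ preserves surjections between $w$-pure modules.
\end{corollary}
\begin{proof}
The chamber $\cC_w$ meets each orbit at most once. By Lemma \ref{split}, we have $\Res M\cong\bigoplus_{\lambda\in S}M^\oa_\lambda$, and surjections between $w$-pure modules split over $\fg_\oa$. Now apply Proposition \ref{propF}(ii) and equation \eqref{Bott}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propres}]
The module $M^{(\fb)}_\mu$ is $w$-pure by \eqref{flags}, so this follows from Proposition \ref{propF}(i) and Corollary \ref{pure}.
\end{proof}

\begin{lemma}\label{generate}
Let $\mu\in\cC_w$ be $\tG$-generic. Suppose that the $\fg$-module $M_\mu^{(\fb)}$ is generated by a vector $u$ of weight $\kappa\in\cC_w$ with $\fn_\oa u=0$. Then $H^{(\fb)}_\mu$ is a quotient of $\Ind L^\oa_{\kappa^+}$. In particular, $\kappa^+$ is a $\fg_\oa$-type of every non-zero quotient of $H^{(\fb)}_\mu$.
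\end{lemma}
\begin{proof}
Write $I=\Ind M^\oa_\kappa$, $M=M_\mu^{(\fb)}$ and $H=H_\mu^{(\fb)}$. The vector $u$ defines a surjection $I\tto M$. By Proposition \ref{propF} and equation \eqref{Bott}, the functor $F_{l(w)}$ turns it into a $\fg$-morphism
\[\phi:\Ind L^\oa_{\kappa^+}\to H.\]

Take $\lambda\in\mu-\Gamma^+$. We claim that {\em if $\kappa$ or $\lambda$ is $\tG$-generic, then the image of $\phi$ contains the $L^\oa_{\lambda^+}$-isotypic component of $H$.} Suppose that $x\circ\lambda\in\kappa-\tG$ for some $x\in W$. Then also $\kappa\in x\circ\lambda-\tG$. One of $\kappa$ and $x\circ\lambda$ is $\tG$-generic, so they lie in the same chamber. As $\kappa\in\cC_w$ and $x\circ\lambda\in\cC_{xw}$, we get $x=1$. By \eqref{flags} and Lemma \ref{split}, the surjection $I^\lambda\tto M^\lambda$ therefore splits. By Proposition \ref{propF}(ii), the image of $\phi$ then contains $F^\oa_{l(w)}(M^\lambda)$, which is the isotypic component in question.

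First let $u$ be the highest weight vector, so that $\kappa=\mu$. Then the claim applies to every $\lambda$, and $\phi$ is surjective. Hence $H$ is generated by its $L^\oa_{\mu^+}$-isotypic component. For an arbitrary $u$, the claim with $\lambda=\mu$ shows that the image of $\phi$ contains this component. So $\phi$ is again surjective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proptop}]
Apply Lemma \ref{generate} to the highest weight vector $v$ of $M^{(\fb)}_\mu$. It shows that $\mu^+$ is a $\fg_\oa$-type of every simple quotient of $H^{(\fb)}_\mu$. Since $0$ occurs once in $\Gamma^+$, Proposition \ref{propres} shows that $L^\oa_{\mu^+}$ occurs once in $\Res H_\mu^{(\fb)}$. This proves (i).

For (ii), take $u=Yv$ with $0\not=Y\in\fg_{-\beta}$. Its weight $\mu-\beta$ is in the chamber of $\mu$. Since $\beta$ is simple and odd, we have $[\fn_\oa,Y]\subset\bigoplus_{\gamma\in\Delta^+}\fg_\gamma$, so $\fn_\oa u=0$. Moreover $\fg_\beta u=\C h_\beta v=\C v$, because $\langle\mu,\beta\rangle\not=0$. So $u$ generates $M_\mu^{(\fb)}$ and Lemma \ref{generate} applies.
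\end{proof}

\section{Simple reflections}
\label{secrefl}

We call a pair $(\fb,\mu)$ {\em admissible} if $\mu$ and all $\fg_\oa$-types of $T^{(\fb)}_\mu$ are $\tG$-generic. The condition on the top is what keeps the weights away from the walls during a long sequence of reflections.

\begin{theorem}\label{thmrefl}
Let $(\fb,\mu)$ be admissible, with $\mu\in\cC_w$, and let $(\fb',\mu')$ be its reflection along a simple root $\beta$. Then $(\fb',\mu')$ is admissible and
\[T^{(\fb')}_{\mu'}\cong T^{(\fb)}_\mu.\]
The weight $\mu'$ lies in $\cC_w$ if $\beta$ is isotropic, and in $\cC_{s_\beta w}$ otherwise.
\end{theorem}
\begin{proof}
Write $T=T^{(\fb)}_\mu$. Put $\kappa=\mu$ in cases (R1) and (R4), and $\kappa=\mu-\beta$ in cases (R2) and (R3). Then $\kappa\in\cC_w$. We have $\mu'=\kappa$ if $\beta$ is isotropic and $\mu'=s_\beta\circ\kappa$ otherwise. This gives the chamber of $\mu'$, and shows that $(\mu')^+=\kappa^+$.

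In case (R2) we have $\langle\mu,\beta\rangle\not=0$. Otherwise $s_\beta\circ\kappa=s_\beta\cdot\mu=\mu-\beta=\kappa$, which is impossible inside a chamber. So in all four cases, Proposition \ref{proptop} shows that $(\mu')^+$ is a $\fg_\oa$-type of $T$. By admissibility, $\mu'$ is thus $\tG$-generic. In view of Proposition \ref{proptop}(i) for the pair $(\fb',\mu')$, it only remains to show that $T$ is a composition factor of $H^{(\fb')}_{\mu'}$.

In cases (R1), (R2) and (R3) we have $\mu'+\rho'\in W(\mu+\rho)$. By \eqref{conj} and Proposition \ref{propres}, the modules $H^{(\fb)}_\mu$ and $H^{(\fb')}_{\mu'}$ have the same character. Hence they have the same composition factors.

In case (R4), consider the subalgebra $\fq=\fb+\fb'=\fb\oplus\fg_{-\beta}$. As $[\fq,\fq]\cap\fh=\C h_\beta$ and $\mu(h_\beta)=0$, there is a one dimensional $\fq$-module $\C_\mu$. The module $N=\U(\fg)\otimes_{\U(\fq)}\C_\mu$ is a quotient of both $M_\mu^{(\fb)}$ and $M_\mu^{(\fb')}$. All three modules have flags with weights in $\mu-\tG$, so they are $w$-pure. By Corollary \ref{pure}, $F_{l(w)}(N)$ is a non-zero quotient of both $H_\mu^{(\fb)}$ and $H^{(\fb')}_{\mu'}$. Being a non-zero quotient of the first, it maps onto $T$. So $T$ is a quotient of the second.
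\end{proof}

\section{BBW theory for generic weights}
\label{secgen}

The following is Theorem 7.1 in \cite{Co}, with the addition that the simple quotient in (iii) is the whole top.

\begin{theorem}\label{main}
Let $\fg$ be a basic classical Lie superalgebra and $\fb$ any Borel subalgebra. Let $\Lambda\in\cP^+$ be $\Gamma^+$-generic and $w\in W$. There is a $\fg$-module $K_\Lambda^{(\fb)}[w]$ such that
\begin{itemize}
\item[(i)] $\Gamma_k(G/B,L_{w\cdot\Lambda}(\fb))\cong\delta_{k,l(w)}\,K^{(\fb)}_\Lambda[w]$ for all $k$;
\item[(ii)] $\ch K^{(\fb)}_\Lambda[w]=\ch K^{(\fb)}_\Lambda$;
\item[(iii)] if $\Lambda$ is generic, then $\Top K^{(\fb)}_\Lambda[w]\cong L^{(\fb)}_{w^{-1}\ast(w\cdot\Lambda)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Of the assumption $\Lambda\in\cP^+$ we only need that $\Lambda\in\cP_\oa^+=\cC_1$. By \eqref{conj},
\[w\cdot\Lambda-\Gamma^+=w\circ(\Lambda-\Gamma^+)\subset\cC_w.\]
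Proposition \ref{propres} gives (i), with $K^{(\fb)}_\Lambda[w]=H^{(\fb)}_{w\cdot\Lambda}$, and shows that the multiset of $\fg_\oa$-types of this module is $\Lambda-\Gamma^+$. This does not depend on $w$, and $K^{(\fb)}_\Lambda[1]\cong K^{(\fb)}_\Lambda$ by \eqref{zero}. So (ii) holds.

If $\Lambda$ is generic, all these $\fg_\oa$-types are $\tG$-generic, including $(w\cdot\Lambda)^+$. So the pair $(\fb,w\cdot\Lambda)$ is admissible. Put $\nu=w^{-1}\ast(w\cdot\Lambda)$, and apply Theorem \ref{thmrefl} to each of the reflections which lead from $(\fb,w\cdot\Lambda)$ to $(\fb,\nu)$ in Subsection \ref{secstar}. We find that $\nu$ is a $\tG$-generic weight in $\cC_{w^{-1}w}=\cC_1$, and that
\[\Top K^{(\fb)}_\Lambda[w]=T^{(\fb)}_{w\cdot\Lambda}\cong T^{(\fb)}_\nu.\]
By \eqref{zero}, $H^{(\fb)}_\nu\cong K^{(\fb)}_\nu$ is a non-zero quotient of $M^{(\fb)}_\nu$. Its top is therefore $L^{(\fb)}_\nu$.

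This proves the theorem for all $\fg$ other than $\mathfrak{psl}(n|n)$, for which we refer to Appendix \ref{app}.
\end{proof}

Following the same sequence of reflections also makes the highest weight explicit.

\begin{corollary}\label{formula}
For generic $\Lambda\in\cP^+$, the top of $K^{(\fb)}_\Lambda[w]$ has highest weight
\[w^{-1}\ast(w\cdot\Lambda)=\Lambda-\sum\gamma,\]
where the sum is over the isotropic $\gamma\in\Delta^+$ with $\langle\Lambda+\rho,\gamma\rangle=0$ and $w\gamma\not\in\Delta^+$.
\end{corollary}
\begin{proof}
To a pair $(\fb,\mu)$ we attach the set $A$ of all isotropic roots orthogonal to $\mu+\rho$, and the weight
\[c=\mu+\rho+\tfrac12\sum_{\gamma\in A\cap\Delta^+}\gamma.\]
The reflections (R1) and (R2) act on both $A$ and $c$ by $s_\beta$, since $s_\beta$ permutes the positive isotropic roots. The reflection (R3) changes neither, since $\mu'+\rho'=\mu+\rho$ and $\beta\not\in A$.

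Now consider (R4) for an admissible pair. The weights $\mu+\rho$ and $\mu'+\rho'=\mu+\rho+\beta$ are orthogonal to $\beta$. Neither is orthogonal to an even root, because by \eqref{cube} each is an average of elements of one set $\cC_x+\rho_\oa$. Let $\gamma$ be an isotropic root with $\langle\gamma,\beta\rangle\not=0$. Then $[\fg_\beta,\fg_{-\beta}]$ acts non-trivially on $\fg_\gamma$, so $\gamma+\beta$ or $\gamma-\beta$ is an even root. It follows that $\gamma\not\in A\cup A'$. Hence $A'=A$, and then also $c'=c$.

Consequently, the data of $\nu=w^{-1}\ast(w\cdot\Lambda)$ are obtained from those of $w\cdot\Lambda$ by applying $w^{-1}$. So $\nu$ has the same set $A$ as $\Lambda$, and
\[\nu+\tfrac12\sum_{\gamma\in A\cap\Delta^+}\gamma=\Lambda+\tfrac12\sum_{\gamma\in A\cap w^{-1}\Delta^+}\gamma.\]
Since $A=-A$, this is the stated formula.
\end{proof}

\appendix

\section{The case $\mathfrak{psl}(n|n)$}
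\label{app}

As usual, the roots of $\mathfrak{psl}(n|n)$, counted with multiplicity, and its Borel subalgebras and odd reflections are those inherited from $\hat\fg=\mathfrak{gl}(n|n)$. Put $\mathfrak{s}=\mathfrak{sl}(n|n)$. Pull $\Lambda$ back to $\mathfrak{s}$ and extend it to a weight $\hat\Lambda$ of $\hat\fg$. Chambers and the cases (R1)--(R4) only depend on the values of a weight on the elements $h_\beta\in\mathfrak{s}$. So $\hat\Lambda$ lies in the dominant chamber and has the same genericness properties as $\Lambda$, and the dot and star actions commute with restriction of weights. The flag supermanifolds and line bundles of the two algebras coincide. The cohomology groups for $\mathfrak{psl}(n|n)$ are thus the restrictions to $\mathfrak{s}$ of those for $\hat\fg$. This gives parts (i) and (ii) of Theorem \ref{main}.

For part (iii) and Corollary \ref{formula}, let $H$ be the non-zero cohomology group and $T$ its simple top over $\hat\fg$. We must show that $T$ is simple over $\mathfrak{s}$, and that it is the top of $H$ over $\mathfrak{s}$. We have $\hat\fg=\mathfrak{s}\oplus\C z$, with $z={\rm diag}(1,\dots,1|0,\dots,0)$. The eigenvalues of $z$ give a $\Z$-grading of $\mathfrak{s}$ and, after a shift, of $H$. The graded $\mathfrak{s}$-submodules are exactly the $\hat\fg$-submodules.

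The components of highest degree of the vectors in an $\mathfrak{s}$-submodule of $T$ span a graded submodule of the same dimension. So $T$ is simple over $\mathfrak{s}$. The radical $R$ of the $\mathfrak{s}$-module $H$ is stable under $\exp(\C z)$, hence graded. Each graded submodule of $H/R$ is the image of an $\mathfrak{s}$-linear projection, and the component of degree zero of that projection is a $\hat\fg$-linear projection with the same image. So $H/R$ is a non-zero semisimple quotient of $H$ over $\hat\fg$, which means that $H/R\cong T$.

\end{document}
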